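\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ed}{^{\epsilon,\delta}}
\newcommand{\ez}{^{\epsilon,0}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
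\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Optimal rates and fluctuations for multiple time scales\\ stochastic kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a linear kinetic equation in the diffusive scaling, with mean free path $\epsilon$, whose absorption rate is a random process with correlation time $\delta^2$. Br\'ehier and Rakotonirina-Ricquebourg proved convergence in distribution to a diffusion equation as $(\epsilon,\delta)\to(0,0)$, and asked for rates and fluctuations. We show that the convergence is almost sure and strong in $L^2$, without averaging lemma and without mixing. Under a mixing condition implied by theirs, the strong error is of order $\epsilon+\delta$ and the weak error is of order $\epsilon+\delta^2$, for ill-prepared $L^2$ data. Both orders are optimal. We also identify the Gaussian limit of the error divided by $\epsilon+\delta$, in every regime of the two parameters.
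\end{abstract}

\section{Introduction}

Transport in a fluctuating medium involves two small scales: the mean free path of the particles and the correlation time of the medium. This paper deals with the model problem
\begin{equation}\label{eq:kin}
\partial_t f\ed+\Bigl(\frac1\epsilon a(v)+b(v)\Bigr)\cdot\nabla_x f\ed+\sigma\bigl(m(t/\delta^2)\bigr)f\ed=\frac1{\epsilon^2}Lf\ed ,
\end{equation}
for $t\ge0$, $x\in\T^d$ and $v\in V$. Here $L$ is a collision operator, $m$ is an ergodic process, and $\sigma(m)$ is a function of $x$ of arbitrary sign. As $\epsilon\to0$, collisions turn the transport into a diffusion. As $\delta\to0$, the absorption rate is replaced by its mean $\bar\sigma$. The spatial density $\rho\ed$ should therefore approach the solution of
\begin{equation}\label{eq:lim}
\partial_t\bar\rho+J\cdot\nabla\bar\rho+\bar\sigma\bar\rho=\dv(K\nabla\bar\rho).
\end{equation}

Br\'ehier and Rakotonirina-Ricquebourg \cite[Theorems 3.2 and 3.3]{BR} proved this for the BGK operator, bounded velocities, a smooth $\sigma$ and a mixing Markov process $m$. Their convergence holds in distribution in $C([0,T];H^{-\varsigma})$, $\varsigma>0$. To reach $L^2$ they assume the hypotheses of a velocity averaging lemma, which exclude discrete velocities. They leave open the strong and weak rates of convergence and the description of the fluctuations. We know of no later work on these questions for \eqref{eq:kin}, and we answer them here.

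Our first result, Theorem~\ref{thm:as}, gives almost sure convergence of $f\ed$ in $L^2$, uniformly for $t\ge t_0>0$. It requires no nondegeneracy of the velocities, no smoothness of $\sigma$ and no mixing: a stationary ergodic absorption rate with a first moment is enough. Theorem~\ref{thm:rates} gives the strong rate $\epsilon+\delta$ and the weak rate $\epsilon+\delta^2$. For $L^2$ data these hold in $L^2$ if $K$ is positive definite, and in $H^{-1}$ for any $K$ if $\bar\sigma$ is Lipschitz. Theorem~\ref{thm:clt} shows that, if $\epsilon/(\epsilon+\delta)\to\vartheta$, then
\[
\frac{\rho\ed-\bar\rho}{\epsilon+\delta}\longrightarrow\vartheta\rho_1+(1-\vartheta)Z\qquad\text{in distribution},
\]
where $\rho_1$ is a deterministic corrector and $Z$ solves a linear stochastic PDE with additive noise. This implies that both rates are optimal. All three theorems apply under the hypotheses of \cite{BR} on the coefficients and on $m$, without those of the averaging lemma. They also cover unbounded velocities and bounded self-adjoint collision operators with a spectral gap.

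For deterministic equations, the rate $\epsilon$ for smooth data is classical \cite{BSS}; see \cite{ES} for a stationary problem with less regularity. In bounded domains with Gaussian velocities, Zhu \cite{Zhu} proves strong convergence for $L^2$ data, initial layer included and without averaging lemma, and a rate $\sqrt\epsilon$ for data with two derivatives. In the whole space, Ca\~nizo, Mischler and Tassi \cite{CMT} obtain a relative error $(\epsilon^2/t)^{1/3}$ for the BGK equation and expect the exponent $1/2$. Proposition~\ref{prop:free}(d) has that exponent, but on the torus and in different norms. Stochastic kinetic equations with a noise of size $1/\delta$ and $\delta=\epsilon$, whose limit is itself stochastic, are treated in \cite{DV}.

In averaging, the orders $\delta$ and $\delta^2$ and the Gaussian deviations are known for ordinary and stochastic differential equations \cite{Kha,RX} and for parabolic equations \cite{Bre,Cer}. See \cite{QY} for moderate deviations and \cite{HP,Kur} for abstract random evolutions. The difficulty in \eqref{eq:kin} is that the slow dynamics has no smoothing effect and becomes singular as $\epsilon\to0$, so that all estimates must be uniform in $\epsilon$.

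We do not use the martingale problem of \cite{BR}. Instead we separate the two limits by Duhamel's formula. The limit in $\epsilon$ is studied one Fourier mode at a time, in the tradition of \cite{EP,GL}. The main estimate is that the part of the datum orthogonal to the equilibrium decays like $\epsilon/\sqrt t$ in operator norm, whatever the velocities are. One step of its proof compares damped and undamped evolutions, as in \cite{Har}. The limit in $\delta$ rests on a maximal inequality that is uniform over all contraction semigroups. It combines McLeish's decomposition \cite{McL} with the dilation argument of Hausenblas and Seidler \cite{HS}.

Section~\ref{sec:setting} gives the assumptions, and Section~\ref{sec:results} the results and their optimality. Section~\ref{sec:description} derives the theorems from two auxiliary propositions, which are proved in Section~\ref{sec:aux}.

\section{Setting}\label{sec:setting}

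\subsection{Notation}

In \cite{BR} the equilibrium is a positive probability density $\mathcal M$ on $(V,\mu)$. Dividing the unknown by $\mathcal M$ and replacing $\mu$ by $\mathcal M\mu$, we assume that $\mathcal M=1$ and that $\mu$ is a probability measure. The space $L^2(\mathcal M^{-1})$ of \cite{BR} becomes $\cH=L^2(\T^d;L^2_v)$, where $L^2_v=L^2(V,\mu)$ is taken separable to avoid questions of measurability. The torus $\T^d=(\R/2\pi\mathbb Z)^d$ has unit mass. We set
\[
\av f=Pf=\int_Vf\,d\mu,\qquad Q=I-P,\qquad \cH^\alpha=H^\alpha(\T^d;L^2_v),
\]
and identify $L^2_x$ and $H^\alpha_x$ with $P\cH$ and $P\cH^\alpha$.

The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ denote $L^2$ norms (or the associated operator norms) and inner products, the latter antilinear in the second argument. The norm of $L^\infty(\T^d)$ is $\|\cdot\|_\infty$. The norm of $H_x^{\lfloor d/2\rfloor+2}$, which controls that of $C^1(\T^d)$, is $\|\cdot\|_*$. The projection on the Fourier modes $|k|\le N$ is $\Pi_N$.

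A time $T>0$ is fixed. We write $C_TX=C([0,T];X)$, $L^p_TX=L^p(0,T;X)$ and
\[
(S*Y)(t)=\int_0^tS(t-s)Y(s)\,ds.
\]
Constants $c,C>0$ do not depend on $\epsilon,\delta\in(0,1]$. Limits $(\epsilon,\delta)\to(0,0)$ are taken along arbitrary sequences.

\subsection{Assumptions on the coefficients}

\begin{assumption}\label{ass:coef}
The operator $L$ is real, bounded and self-adjoint on $L^2_v$. It satisfies $L1=0$ and $(Lh,h)\le-c_0\|Qh\|^2$ for some $c_0\in(0,1]$. The fields $a,b:V\to\R^d$ are square integrable, and $\av a=0$.
\end{assumption}

The operator $\Lambda=P-L$ then satisfies $\Lambda\ge c_0$, $\Lambda1=1$ and $\Lambda P=P\Lambda$. We set
\[
\tilde a=\Lambda^{-1}a,\qquad K=\av{a\otimes\tilde a},\qquad J=\av b .
\]
The matrix $K$ is symmetric and nonnegative. We write $K>0$ when it is positive definite. The BGK operator is $L=-Q$, and then $\Lambda=I$. The next assumption is used only for rates in $\epsilon$.

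\begin{assumption}\label{ass:third}
$\bigl\langle(|a|+|b|)(|\Lambda^{-1}a|^2+|\Lambda^{-1}b|^2)\bigr\rangle<\infty$.
\end{assumption}

It holds whenever $a$ and $b$ are bounded. For the BGK operator it means $a,b\in L^3(\mu)$.

\subsection{Assumptions on the driving process}

Only $q=\sigma(m)$ enters the equation. Let $q$ be any $L^2_x$-valued process, progressively measurable for a filtration $(\cF_t)$, such that $\|q\|_\infty$ is almost surely locally integrable. Let $\bar\sigma\in L^\infty(\T^d)$ be deterministic. We set
\[
\tilde q=q-\bar\sigma,\qquad \tilde q^\delta(t)=\tilde q(t/\delta^2),\qquad \cG_t=\cF_{t/\delta^2},\qquad W^\delta(t)=\frac1\delta\int_0^t\tilde q^\delta(s)\,ds .
\]

\begin{assumption}[Law of large numbers]\label{ass:erg}
Almost surely, $R^{-1}\int_0^R\tilde q\,dt\to0$ weakly in $L^2_x$ as $R\to\infty$, and
\[
\limsup_{R\to\infty}\frac1R\int_0^R\|\tilde q\|_\infty\,dt<\infty,\qquad
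\lim_{N\to\infty}\limsup_{R\to\infty}\frac1R\int_0^R\|(I-\Pi_N)\tilde q\|\,dt=0 .
\]
\end{assumption}

For $p\ge2$ and $u\ge0$ define
\begin{equation}\label{eq:kappa}
\kappa_p(u)=\sup_{t\ge0}\ \E\Bigl[\bigl\|\E[\tilde q(t+u)\mid\cF_t]\bigr\|_\infty^p\Bigr]^{1/p},\qquad\kappa=\kappa_2 .
\end{equation}
By the conditional Jensen inequality, $\kappa_p$ is nonincreasing.

\begin{assumption}[Mixing]\label{ass:mix}
One has $\kappa(0)+\int_0^\infty\kappa<\infty$, and $\Var\int_0^R\|\tilde q\|_\infty dt\le CR$ for all $R>0$.
\end{assumption}

\begin{assumption}[Invariance principle]\label{ass:inv}
One has $\sup_t\E\|(I-\Pi_N)\tilde q(t)\|^2\to0$ as $N\to\infty$. For every real trigonometric polynomial $\xi$, the process $(W^\delta,\xi)$ converges in distribution in $C_T\R$ to a Brownian motion, with variance $\Gamma(\xi)\ge0$ per unit time.
\end{assumption}

Part (b) of the next proposition, proved in Section~\ref{sec:verif}, covers the processes of \cite{BR}. It needs neither their moments of order greater than two nor their condition on the generator.

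\begin{proposition}\label{prop:examples}
\begin{enumerate}[label=(\alph*)]
\item If $q$ is stationary and ergodic, $\E\|q(0)\|_\infty<\infty$ and $\bar\sigma=\E q(0)$, then Assumption~\ref{ass:erg} holds.
\item Let $(m_\ell)_{\ell\in E}$ be a progressively measurable Markov process in a Banach space $E$, with $m_\ell(0)=\ell$ and an integrable ergodic invariant law $\nu$. Suppose that there is $\gamma_{\rm mix}\in L^1(\R_+)$ such that any two of these processes can be coupled with
\[
\E\|m_\ell(t)-m_{\ell'}(t)\|_E\le\gamma_{\rm mix}(t)\|\ell-\ell'\|_E\qquad(t\ge0).
\]
Let $m=m_{\ell_0}$ satisfy $\sup_t\E\|m(t)\|_E^2<\infty$, and let $\sigma$ be Lipschitz on $E$ for the norm $\|\cdot\|_*$. Then $q=\sigma(m)$ and $\bar\sigma=\int\sigma\,d\nu$ satisfy Assumptions~\ref{ass:erg}--\ref{ass:inv}, even with $\|\cdot\|_*$ in place of $\|\cdot\|_\infty$ in \eqref{eq:kappa}. Moreover
\[
\Gamma(\xi)=2\int_0^\infty\E_\nu\bigl[(\tilde q(0),\xi)(\tilde q(u),\xi)\bigr]\,du .
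\]
\end{enumerate}
\end{proposition}

\section{Main results}\label{sec:results}

\subsection{Description of the model and of the limit problems}

Let $S_\epsilon$ be the contraction semigroup on $\cH$ generated by $-(\epsilon^{-1}a+b)\cdot\nabla_x+\epsilon^{-2}L$. Let
\[
S_0(t)=e^{t\mathcal A}P,\qquad\mathcal A=\dv(K\nabla)-J\cdot\nabla .
\]
Both are Fourier multipliers in $x$, so they are contractions on every $\cH^\alpha$. For $\epsilon\ge0$ define $U_\epsilon$ by $U_\epsilon=S_\epsilon-S_\epsilon*(\bar\sigma U_\epsilon)$.

Given $f_0\in\cH$, we denote by $f\ed\in C_T\cH$ the mild solution of \eqref{eq:kin} with $\sigma(m)=q$, and we set $\rho\ed=\av{f\ed}$. The function $f\ez=U_\epsilon f_0$ solves \eqref{eq:kin} with $\bar\sigma$ in place of $q$. The function $\bar\rho=U_0\bar\rho_0$ solves \eqref{eq:lim} with datum $\bar\rho_0$, and it is the weak solution of \cite{BR}. When $f_0$ is fixed, $\bar\rho_0=\av{f_0}$.

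The fluctuations involve two more equations, both understood in the mild sense. The first is
\begin{equation}\label{eq:Z}
dZ=(\mathcal A-\bar\sigma)Z\,dt-\bar\rho\,dW,\qquad Z(0)=0,
\end{equation}
where $W$ is the Wiener process in $L^2_x$ with $\E(W(t),\xi)^2=t\,\Gamma(\xi)$. The second is
\begin{equation}\label{eq:rho1}
\partial_t\rho_1=(\mathcal A-\bar\sigma)\rho_1+\Theta\bar\rho,\qquad\rho_1(0)=-\dv\av{\tilde af_0},
\end{equation}
where $\Theta$ is the constant coefficient operator
\[
\Theta=\bigl\langle2(\tilde a\cdot\nabla)(b\cdot\nabla)-(a\cdot\nabla)(\tilde a\cdot\nabla)^2\bigr\rangle .
\]
That $W$, $Z$ and $\rho_1$ are well defined is part of Theorem~\ref{thm:clt}.

\subsection{Convergence results}

\begin{theorem}\label{thm:as}
Let Assumptions~\ref{ass:coef} and~\ref{ass:erg} hold. On an event of probability one that does not depend on the initial data, the following hold as $(\epsilon,\delta)\to(0,0)$.
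\begin{enumerate}[label=(\roman*)]
\item If $f_0\ed$ is bounded in $\cH$ and $\av{f_0\ed}\to\bar\rho_0$ in $L^2_x$, then for all $t_0,\varsigma>0$ and $1\le p<\infty$,
\[
f\ed\to\bar\rho\ \text{ in }C([t_0,T];\cH)\text{ and in }L^p_T\cH,\qquad\rho\ed\to\bar\rho\ \text{ in }C_TH^{-\varsigma}_x .
\]
\item If $f_0\ed\to f_0$ in $\cH$, then $f\ed(t)-\bar\rho(t)-e^{tL/\epsilon^2}Qf_0\to0$ in $\cH$, uniformly on $[0,T]$. In particular $\rho\ed\to\bar\rho$ in $C_TL^2_x$.
\end{enumerate}
Suppose instead that the data are random, possibly dependent on $q$, that $\sup\E\|f_0\ed\|<\infty$, and that $\av{f_0\ed}\to\bar\rho_0$ in distribution (resp.\ in probability) in $L^2_x$. Then the limits in (i) hold in distribution (resp.\ in probability).
\end{theorem}

For the rates, we choose a seminorm $\cN$ on $C_T\cH$ and exponents $\alpha,\gamma$ in one of two ways.
\begin{itemize}
\item[(A)] If $K>0$: take $\cN(u)=\|u\|_{L^2_T\cH}+\sup_{t\le T}\sqrt t\,\|u(t)\|$, with $\alpha=0$ and $\gamma=1$.
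\item[(B)] If $\bar\sigma$ is Lipschitz and $K$ is arbitrary: take $\cN(u)=\|\av u\|_{C_TH_x^{-\varsigma}}$, with $\alpha,\varsigma\ge0$ and $\gamma=\alpha+\varsigma\le1$.
\end{itemize}

\begin{theorem}\label{thm:rates}
Let Assumptions~\ref{ass:coef}, \ref{ass:third} and~\ref{ass:mix} hold, in case (A) or (B). The following bounds hold uniformly for $\epsilon,\delta\in(0,1]$ and deterministic $f_0$ with $\|f_0\|_{\cH^\alpha}\le1$.
\begin{enumerate}[label=(\roman*)]
\item The strong error satisfies
\[
\E\bigl[\min\bigl(1,\cN(f\ed-\bar\rho)\bigr)^2\bigr]^{1/2}\le C(\epsilon^\gamma+\delta).
\]
\item If $\Phi:C_T\cH\to\R$ is bounded, Lipschitz for $\cN$, and has a Lipschitz derivative, then
\[
\bigl|\E\Phi(f\ed)-\Phi(\bar\rho)\bigr|\le C_\Phi(\epsilon^\gamma+\delta^2).
\]
\item If $\kappa_p(0)+\int_0^\infty\kappa_p<\infty$ for some $p\ge2$, and $\sup_t\E e^{R\|q(t)\|_\infty}<\infty$ for all $R$, then
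\[
\E[\cN(f\ed-\bar\rho)^r]^{1/r}\le C_r(\epsilon^\gamma+\delta)\qquad(1\le r<p).
\]
\item If $a,b$ are bounded and Assumption~\ref{ass:mix} holds with $\|\cdot\|_*$ in \eqref{eq:kappa}, then (i) holds with the supremum over $f_0$ inside the expectation. It then applies to data that depend arbitrarily on $q$.
\end{enumerate}
\end{theorem}

Part (iii) applies to Ornstein--Uhlenbeck processes $m$ for every $p$. Part (iv), with case (B), applies to all the coefficients and processes of \cite{BR}.

\begin{theorem}\label{thm:clt}
Let Assumptions~\ref{ass:coef}, \ref{ass:mix} and~\ref{ass:inv} hold, and fix $f_0\in\cH$.
\begin{enumerate}[label=(\roman*)]
\item As $(\epsilon,\delta)\to(0,0)$, $\delta^{-1}(f\ed-f\ez)\to Z$ in distribution in $C_T\cH$.
\item Let Assumption~\ref{ass:third} also hold. Suppose that $K>0$ and set $\cY=L^2_x$, or that $\bar\sigma$ is Lipschitz and set $\cY=H^{-1}_x$. Then $\epsilon^{-1}(\rho\ez-\bar\rho)\to\rho_1$ in $L^2_T\cY$. Hence, if $(\epsilon,\delta)\to(0,0)$ and $\epsilon/(\epsilon+\delta)\to\vartheta\in[0,1]$,
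\[
\frac{\rho\ed-\bar\rho}{\epsilon+\delta}\to\vartheta\rho_1+(1-\vartheta)Z\qquad\text{in distribution in }L^2_T\cY .
\]
\end{enumerate}
\end{theorem}

\subsection{Discussion}

\paragraph{The rates are optimal.}
In Theorem~\ref{thm:clt}(ii), suppose that $K>0$, $\rho_1\ne0$ and $Z\not\equiv0$. This is so, for instance, if $q$ is a real Ornstein--Uhlenbeck process, $\av{f_0}\neq0$ and $\dv\av{\tilde af_0}\ne0$. There is then no $\vartheta$ for which $\vartheta\rho_1+(1-\vartheta)Z$ vanishes almost surely. Extracting subsequences in $\vartheta$ gives
\[
\PP\bigl(\|f\ed-\bar\rho\|_{L^2_T\cH}\ge c(\epsilon+\delta)\bigr)\ge c
\]
for all small $\epsilon,\delta$. So the strong rate is attained.

For the weak rate, the same bound shows that $\Phi_1(f)=1-\exp(-\|f-\bar\rho\|_{L^2_T\cH}^2)$ has weak error at least $c\delta^2$. By \eqref{eq:weakdelta} below, $\Phi_2(f)=\sin\bigl((f-\bar\rho,\rho_1)_{L^2_T\cH}\bigr)$ has weak error $\epsilon\|\rho_1\|_{L^2_T\cH}^2+o(\epsilon)+O(\delta^2)$. The larger of the two errors is therefore of order $\epsilon+\delta^2$.

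\paragraph{The norms are optimal.}
Take $d=1$, $V=\{\pm1\}$ with the uniform measure, $L=-Q$ and $q=0$. First let $a=v$, $b=0$, $\epsilon=1/n$ and $f_0=n^{-\alpha}v\cos nx$. Then $\bar\rho=0$ and $\rho\ed(\epsilon^2\tau,x)=n^{-\alpha}g(\tau)\sin nx$, where $g$ does not depend on $n$ and $g'(0)=1$. So the exponent $\alpha+\varsigma$ in case (B) is sharp. The case $\alpha=\varsigma=0$ shows that convergence in $C_TL^2_x$ can fail in Theorem~\ref{thm:as}(i).

Next let $a=0$, $b=v$, $\epsilon=n^{-1/2}$ and $f_0=\cos nx$. Then $\bar\rho=f_0$, whereas $\|f\ed(t)\|\le Ce^{-ct/\epsilon^2}$ by \eqref{eq:f1} below. So the condition $K>0$ cannot be dropped in case (A).

\paragraph{The truncation is needed.}
If $q$ does not depend on $x$ and $f_0=1$, then
\[
f\ed(t)=\exp\Bigl(-\int_0^tq(s/\delta^2)\,ds\Bigr).
\]
This already shows that the time averages of $q$ must converge in Theorem~\ref{thm:as}. Now let $q$ be resampled, at the jumps of a Poisson process, from a symmetric law with all moments but no exponential moment. This process satisfies the hypotheses of \cite{BR}, yet $\E f\ed(t)=\infty$ for every $t>0$. So the minimum in Theorem~\ref{thm:rates}(i) cannot be removed without a further hypothesis such as that of (iii).

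\medskip
We do not treat unbounded collision operators, such as the Fokker--Planck operator, and our constants depend on $T$.

\section{Description of the proof}\label{sec:description}

We first state two auxiliary results, one for each parameter.

\subsection{The equation without absorption}

\begin{proposition}\label{prop:free}
Let Assumption~\ref{ass:coef} hold. Let $t\in(0,T]$, and let $\alpha,\varsigma\ge0$ satisfy $\alpha+\varsigma\le1$.
\begin{enumerate}[label=(\alph*)]
\item $\|S_\epsilon(t)Q\|\le C\min(1,\epsilon/\sqrt t)$ and $\|PS_\epsilon(t)Q\|_{\cH\to H_x^{-\varsigma}}\le C\epsilon^\varsigma$.
\item For $g\in\cH$, $S_\epsilon(t)g-S_0(t)g-e^{tL/\epsilon^2}Qg\to0$ in $\cH$ as $\epsilon\to0$, uniformly on $[0,T]$.
\end{enumerate}
If Assumption~\ref{ass:third} also holds, then:
\begin{enumerate}[label=(\alph*),start=3]
\item $\|P(S_\epsilon-S_0)(t)\|_{\cH^\alpha\to H_x^{-\varsigma}}\le C\epsilon^{\alpha+\varsigma}$.
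\item If $K>0$, then $\|(S_\epsilon-S_0)(t)\|\le C\epsilon/\sqrt t$, and $\|(S_\epsilon-S_0)g\|_{L^2_T\cH}\le C\epsilon\|g\|$ for all $g\in\cH$.
\item If $g\in\cH$ has finitely many Fourier modes, then $\epsilon^{-1}P(S_\epsilon-S_0)g\to\mathcal Rg$ in $L^2_TL^2_x$, where
\[
\mathcal R(t)g=S_0(t)\bigl(t\,\Theta\av g-\dv\av{\tilde ag}\bigr).
\]
\end{enumerate}
\end{proposition}

\subsection{A maximal inequality}

\begin{proposition}\label{prop:max}
Let $p\ge2$, and let $U$ be a strongly continuous contraction semigroup on a separable Hilbert space $\mathfrak H$. Let $X$ be an $\mathfrak H$-valued process, progressively measurable for $(\cG_s)$, such that
\[
\bigl\|\E[X(s)\mid\cG_r]\bigr\|_{L^p(\Omega;\mathfrak H)}\le\psi\Bigl(\frac{s-r}{\delta^2}\Bigr)g(s)\qquad(0\le r\le s\le T),
\]
where $\psi,g\ge0$ are deterministic and $\psi$ is nonincreasing. Then, with $C_p$ depending only on $p$,
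\[
\|U*X\|_{L^p(\Omega;C_T\mathfrak H)}\le C_p\,\delta\Bigl(\psi(0)+\int_0^\infty\psi\Bigr)\|g\|_{L^2(0,T)} .
\]
\end{proposition}

\subsection{Proofs of Theorems~\ref{thm:as}, \ref{thm:rates} and~\ref{thm:clt}}

Adding a constant to $q$ and $\bar\sigma$ multiplies all solutions by the same exponential function of time, which does not affect the statements. We therefore assume $\bar\sigma\ge0$, so that $U_\epsilon(t)$ is a contraction. Set
\[
\cK Y=U_\epsilon*(\tilde q^\delta Y),\qquad A_\delta(t)=\int_0^t\|\tilde q^\delta(s)\|_\infty\,ds,\qquad A_\delta=A_\delta(T).
\]
On $C_T\cH$ one has $\|\cK^n\|\le A_\delta^n/n!$, hence $\|(I+\cK)^{-1}\|\le e^{A_\delta}$. Duhamel's formula reads $f\ed+\cK f\ed=f\ez$. This defines $f\ed$ and gives
\begin{equation}\label{eq:duh}
f\ed-f\ez=-(I+\cK)^{-1}\cK f\ez .
\end{equation}

\subsubsection{The deterministic error}

\begin{lemma}\label{lem:det}
Let Assumption~\ref{ass:coef} hold.
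\begin{enumerate}[label=(\alph*)]
\item For $y\in L^2_x$, $U_\epsilon y\to U_0y$ in $C_T\cH$. Also $\|U_\epsilon(t)Q-S_\epsilon(t)Q\|\le C\epsilon$ on $[0,T]$. In particular, $f\ez\to\bar\rho$ in $L^2_T\cH$ for fixed $f_0$.
\item Under Assumption~\ref{ass:third}, in case (A) or (B), $\cN(f\ez-\bar\rho)\le C\epsilon^\gamma\|f_0\|_{\cH^\alpha}$.
\item In the setting of Theorem~\ref{thm:clt}(ii), $\epsilon^{-1}(\rho\ez-\bar\rho)\to\rho_1$ in $L^2_T\cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Gronwall's lemma in the following form. In a space on which $\bar\sigma$ acts boundedly and $S(t)$ is a contraction,
\begin{equation}\label{eq:gron}
u+S*(\bar\sigma u)=F\quad\Longrightarrow\quad\sup_{t\le T}\|u(t)-F(t)\|\le C\int_0^T\|F(t)\|\,dt .
\end{equation}

(a) The difference $u=U_\epsilon y-U_0y$ solves
\[
u+S_\epsilon*(\bar\sigma u)=(S_\epsilon-S_0)y-(S_\epsilon-S_0)*(\bar\sigma U_0y).
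\]
The right side tends to zero uniformly by Proposition~\ref{prop:free}(b), because $\bar\sigma U_0y$ has compact range in $L^2_x$. For the second claim, apply \eqref{eq:gron} with $u=U_\epsilon Qg$ and $F=S_\epsilon Qg$, and use Proposition~\ref{prop:free}(a).

(b) The error $u=f\ez-\bar\rho$ solves
\begin{equation}\label{eq:err}
u+S_0*(\bar\sigma u)=F:=(S_\epsilon-S_0)f_0-(S_\epsilon-S_0)*(\bar\sigma f\ez).
\end{equation}
In case (A), Proposition~\ref{prop:free}(d) gives $\cN(F)\le C\epsilon\|f_0\|$, and \eqref{eq:gron} concludes. In case (B), multiplication by $\bar\sigma$ is bounded on $\cH^s$ for $|s|\le1$. Hence $\|f\ez\|_{C_T\cH^\alpha}\le C\|f_0\|_{\cH^\alpha}$, and Proposition~\ref{prop:free}(c) gives $\cN(F)\le C\epsilon^\gamma\|f_0\|_{\cH^\alpha}$. Apply $P$ to \eqref{eq:err}, note that $S_0\bar\sigma u=S_0\bar\sigma Pu$, and use \eqref{eq:gron} in $H_x^{-\varsigma}$.

(c) The operators $\mathcal R_\epsilon=\epsilon^{-1}P(S_\epsilon-S_0):\cH\to L^2_T\cY$ are uniformly bounded, by Proposition~\ref{prop:free}(c) or (d). By (e) they converge strongly to $\mathcal R$. By Minkowski's inequality and dominated convergence, the maps $Y\mapsto\mathcal R_\epsilon*Y$ from $L^1_T\cH$ to $L^2_T\cY$ are then uniformly bounded and converge strongly. With (a), this gives
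\[
\epsilon^{-1}PF\to\mathcal Rf_0-\mathcal R*(\bar\sigma\bar\rho)=-S_0\dv\av{\tilde af_0}+S_0*\Theta\bar\rho\qquad\text{in }L^2_T\cY .
\]
The equality is checked mode by mode, using $\av{\tilde a}=0$, $tS_0(t)=(S_0*S_0)(t)$ and $\bar\rho=S_0f_0-S_0*(\bar\sigma\bar\rho)$. The map $u\mapsto u+S_0*(\bar\sigma u)$ is invertible on $L^2_T\cY$. Hence $\epsilon^{-1}Pu$ converges to the unique mild solution of \eqref{eq:rho1} in that space.
\end{proof}

\subsubsection{Almost sure convergence}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Fix an outcome for which Assumption~\ref{ass:erg} holds; constants may depend on it. Then $A_\delta(t)\le C(t+\delta^2)$.

\emph{Step 1: $\cK Y\to0$ in $C_T\cH$ for every $Y\in C_TL^2_x$.} Since $\|\cK\|\le C$, density reduces the claim to $Y(t)=\varphi(t)y$, with $\varphi$ continuous and $y\in L^\infty(\T^d)$. The contribution of $(I-\Pi_N)\tilde q^\delta$ is at most $C\int_0^T\|(I-\Pi_N)\tilde q^\delta\|$. Its upper limit as $\delta\to0$ is small when $N$ is large.

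The contribution of $\Pi_N\tilde q^\delta$ is a finite sum of terms
\[
\int_0^t(\tilde q^\delta(s),\xi)\,\varphi(s)\,U_\epsilon(t-s)(\xi y)\,ds,
\]
with $\xi$ in the real Fourier basis. The functions $(\tilde q^\delta,\xi)$ are bounded in $L^1(0,T)$, and their primitives tend to zero uniformly. By Lemma~\ref{lem:det}(a) we may replace $U_\epsilon$ by $U_0$. We then approximate $(t,s)\mapsto\varphi(s)U_0(t-s)(\xi y)$ uniformly on $\{0\le s\le t\le T\}$ by a $C^1$ function, and integrate by parts in $s$. This proves the claim.

\emph{Step 2: proof of (i) and (ii).} Take data as in (i). By Lemma~\ref{lem:det}(a),
\[
f\ez=\bar\rho+S_\epsilon Qf_0\ed+o(1)\qquad\text{in }C_T\cH.
\]
Splitting the time integral at $s=\epsilon$ and using Proposition~\ref{prop:free}(a) gives
\[
\|\cK S_\epsilon Qf_0\ed\|_{C_T\cH}\le C\bigl(A_\delta(\epsilon)+\sqrt\epsilon\,A_\delta\bigr)\to0 .
\]
With Step 1, we get $\cK f\ez\to0$. By \eqref{eq:duh},
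\[
f\ed-\bar\rho-S_\epsilon Qf_0\ed\to0\qquad\text{in }C_T\cH .
\]
Now (i) follows from Proposition~\ref{prop:free}(a), and (ii) from Proposition~\ref{prop:free}(b).

\emph{Step 3: random data.} Let $\Delta\ed(g)$ be the distance, in one of the norms of (i), between the solution with datum $g$ (its density, for the last norm) and $U_0g$. Let $R>0$ and let $\mathfrak K\subset L^2_x$ be compact. By (i) and extraction of subsequences, almost surely $\Delta\ed\to0$ uniformly on $\{g:\|g\|\le R,\ \av g\in\mathfrak K\}$. By Markov's inequality and Prokhorov's theorem, the data belong to such a set with probability arbitrarily close to one, uniformly along the sequence. Hence $\Delta\ed(f_0\ed)\to0$ in probability. Since $U_0\av{f_0\ed}\to\bar\rho$ in $C_TL^2_x$ in distribution (resp.\ in probability), the conclusion follows.
\end{proof}

\subsubsection{Rates of convergence}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
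Put $u=f\ed-f\ez$. Since $\cN\le C\|\cdot\|_{C_T\cH}$, Lemma~\ref{lem:det}(b) reduces the proof to estimates on $u$ in $C_T\cH$. Proposition~\ref{prop:max} with $X=\tilde q^\delta Y$ gives, for deterministic $Y$,
\begin{equation}\label{eq:KY}
\|\cK Y\|_{L^p(\Omega;C_T\cH)}\le C_p\,\delta\Bigl(\kappa_p(0)+\int_0^\infty\kappa_p\Bigr)\|Y\|_{L^2_T\cH}.
\end{equation}
Let $A^*=T\kappa(0)+1$ and $\Omega_\delta=\{A_\delta\le A^*\}$. By Assumption~\ref{ass:mix}, $\E A_\delta\le A^*-1$ and $\Var A_\delta\le C\delta^2$. Outside $\Omega_\delta$ we have $A_\delta-\E A_\delta\ge1$, so
\begin{equation}\label{eq:bad}
\E\bigl[(1+A_\delta)\mathbf 1_{\Omega_\delta^c}\bigr]\le C\Var A_\delta\le C\delta^2 .
\end{equation}

(i) By \eqref{eq:duh} and \eqref{eq:KY},
\begin{equation}\label{eq:good}
\E\bigl[\|u\|_{C_T\cH}^2\mathbf 1_{\Omega_\delta}\bigr]\le C\delta^2 .
\end{equation}
Together with \eqref{eq:bad}, this proves (i).

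(ii) We show that the mean of $u\mathbf 1_{\Omega_\delta}$ is $O(\delta^2)$. Iterating Duhamel's formula gives $u=-\cK f\ez+\cK^2f\ed$. Define
\[
\hat f(r)=f\ed(r)\mathbf 1_{\{A_\delta(r)\le A^*\}},\qquad\hat u=-\cK f\ez+\cK^2\hat f .
\]
The process $\hat f$ is adapted and $\|\hat f(r)\|\le e^{A^*}$. Moreover $\hat u=u$ on $\Omega_\delta$. Since $\|\cK\hat f\|_{C_T\cH}\le A^*e^{A^*}$, we have $\|\hat u\|_{C_T\cH}\le CA_\delta$.

On the one hand,
\[
\|\E\,\cK f\ez(t)\|\le\int_0^T\kappa(s/\delta^2)\,ds\le C\delta^2.
\]
On the other hand, for $r\le s$, conditioning on $\cG_r$ and the Cauchy--Schwarz inequality give
\[
\bigl\|\E\bigl[\tilde q^\delta(s)\,U_\epsilon(s-r)\bigl(\tilde q^\delta(r)\hat f(r)\bigr)\bigr]\bigr\|\le\kappa\Bigl(\frac{s-r}{\delta^2}\Bigr)\kappa(0)\,e^{A^*}.
\]
Integration in $r$ and $s$ yields $\|\E\,\cK^2\hat f(t)\|\le C\delta^2$. Using \eqref{eq:bad},
\[
\bigl\|\E[u\mathbf 1_{\Omega_\delta}]\bigr\|_{C_T\cH}\le\|\E\hat u\|_{C_T\cH}+C\,\E[A_\delta\mathbf 1_{\Omega_\delta^c}]\le C\delta^2 .
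\]
On $\Omega_\delta$, expand $\Phi$ to first order at the deterministic point $f\ez$. The linear term is controlled by the last bound, the remainder by \eqref{eq:good}, and the complement of $\Omega_\delta$ by \eqref{eq:bad}. We obtain
\begin{equation}\label{eq:weakdelta}
\bigl|\E\Phi(f\ed)-\Phi(f\ez)\bigr|\le C_\Phi\,\delta^2 .
\end{equation}
Finally $|\Phi(f\ez)-\Phi(\bar\rho)|\le C_\Phi\epsilon^\gamma$ by Lemma~\ref{lem:det}(b).

(iii) By Jensen's inequality, $\E e^{RA_\delta}\le\sup_t\E e^{RT\|\tilde q(t)\|_\infty}<\infty$ for every $R$. Apply H\"older's inequality to $\|u\|_{C_T\cH}\le e^{A_\delta}\|\cK f\ez\|_{C_T\cH}$ and use \eqref{eq:KY}.

(iv) Let $\eta=\delta W^\delta$, a multiple of the process $\zeta^\delta$ of \cite{BR}. Proposition~\ref{prop:max}, with $U=I$ and the norm $\|\cdot\|_*$, gives $\E\sup_t\|\eta(t)\|_*^2\le C\delta^2$. Differentiating $s\mapsto(\eta(s)U_\epsilon(s)f_0,U_\epsilon(t-s)^*h)$ gives
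\[
(\cK f\ez(t),h)=(\eta(t)f\ez(t),h)-\int_0^t\Bigl(\bigl(\tfrac1\epsilon a+b\bigr)\cdot\nabla\eta(s)\,f\ez(s),\,U_\epsilon(t-s)^*h\Bigr)ds .
\]
This holds first for $f_0$ and $h$ in the domains of the generators of $U_\epsilon$ and $U_\epsilon^*$, and then for all $f_0,h\in\cH$ by density. Since $\av a=0$,
\[
|(a\cdot\nabla\eta\,f,g)|\le C\|\eta\|_*\bigl(\|Qf\|\,\|g\|+\|f\|\,\|Qg\|\bigr).
\]
The energy identity gives $\|QU_\epsilon g\|_{L^2_T\cH}\le C\epsilon\|g\|$, and likewise for $U_\epsilon^*$. Therefore, pathwise,
\[
\|\cK f\ez\|_{C_T\cH}\le C\|f_0\|\sup_t\|\eta(t)\|_* .
\]
We conclude as in (i).
\end{proof}

\subsubsection{Fluctuations}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Part (ii) follows from (i) and Lemma~\ref{lem:det}(c). We prove (i).

\emph{Step 1: $W^\delta\to W$ in distribution in $C_TL^2_x$.} Let
\[
\omega_N^2=\sup_t\E\|(I-\Pi_N)\tilde q(t)\|^2,\qquad\psi_N=\min(\kappa,\omega_N).
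\]
Then $\psi_N(0)+\int\psi_N\to0$. The process $X=(I-\Pi_N)\tilde q^\delta$ satisfies the hypothesis of Proposition~\ref{prop:max} with $\psi=\psi_N$ and $g=1$. So $(I-\Pi_N)W^\delta\to0$ in $L^2(\Omega;C_TL^2_x)$ as $N\to\infty$, uniformly in $\delta$. Since $\Pi_NW^\delta$ is tight by Assumption~\ref{ass:inv}, $W^\delta$ is tight.

The family $W^\delta$ is bounded in $L^2(\Omega;C_TL^2_x)$, and $\E[W^\delta(t)-W^\delta(s)\mid\cG_s]$ has norm at most $\delta\int\kappa$ in $L^2(\Omega;L^2_x)$. Any limit point $W$ is therefore a continuous square integrable martingale. Each $(W,\xi)$ has quadratic variation $t\,\Gamma(\xi)$. By polarization and L\'evy's theorem, $W$ is a Wiener process with covariance $\Gamma$.

For $y\in L^\infty(\T^d)$, Proposition~\ref{prop:max} gives $\E\|yW^\delta(T)\|^2\le C\|y\|^2$. This bound passes to $W$. Hence, for deterministic $Y\in L^2_TL^2_x$, the stochastic convolution
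\[
\cI_0[Y](t)=\int_0^tU_0(t-s)\bigl(Y(s)\,dW(s)\bigr)
\]
is well defined. The maximal inequality for contraction semigroups on Hilbert spaces \cite{HS} bounds its norm in $L^2(\Omega;C_TL^2_x)$ by $C\|Y\|_{L^2_TL^2_x}$. By definition, $Z=-\cI_0[\bar\rho]$.

\emph{Step 2: $\delta^{-1}\cK Y\to\cI_0[Y]$ in distribution in $C_T\cH$, for $Y\in L^2_TL^2_x$.} We may use any approximation whose error is small in probability in the limit $(\epsilon,\delta)\to(0,0)$ \cite[Theorem 3.2]{Bil}. By \eqref{eq:KY} and the bound on $\cI_0$, we may take for $Y$ a finite sum of products of a $C^1$ function of $t$ and a trigonometric polynomial. As $Y$ is then bounded, the two maximal inequalities allow us to replace $\tilde q$ and $W$ by $\Pi_N\tilde q$ and $\Pi_NW$; here Proposition~\ref{prop:max} is used with $\psi=\psi_N$. What remains is a finite sum of terms
\[
\int_0^t\varphi(s)U_\epsilon(t-s)y\,dB^\delta(s),
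\]
where $\varphi$ is $C^1$, $y$ is a trigonometric polynomial, and $B^\delta$ is a Fourier coordinate of $W^\delta$.

Let $G_\epsilon$ be the generator of $U_\epsilon$, and $G_0$ that of $U_0$ on $L^2_x$. As usual in semigroup approximation \cite{Kur}, set
\[
y_\epsilon=(I-G_\epsilon)^{-1}(I-G_0)y=\int_0^\infty e^{-t}U_\epsilon(t)(I-G_0)y\,dt .
\]
Lemma~\ref{lem:det}(a), which holds for every $T$, gives $y_\epsilon\to y$ and $G_\epsilon y_\epsilon\to G_0y$. By Proposition~\ref{prop:max}, replacing $y$ by $y_\epsilon$ costs $O(\|y-y_\epsilon\|)$ in $L^2(\Omega;C_T\cH)$. After integration by parts, the term becomes
\[
\varphi(t)B^\delta(t)y_\epsilon+\int_0^tB^\delta(s)\,U_\epsilon(t-s)\bigl(\varphi(s)G_\epsilon y_\epsilon-\varphi'(s)y_\epsilon\bigr)\,ds .
\]
This is a bounded linear map from $B^\delta\in C_T\R$ to $C_T\cH$. By Lemma~\ref{lem:det}(a), it converges in operator norm to the same map with $\epsilon=0$ and $y_0=y$. That map sends a Brownian motion to the corresponding stochastic integral. The coordinates $B^\delta$ converge jointly by Step 1, so the claim follows.

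\emph{Step 3: conclusion.} Since $f\ez\to\bar\rho$ in $L^2_T\cH$, Step 2 and \eqref{eq:KY} show that $\cI=\delta^{-1}\cK f\ez$ converges in distribution to $-Z$. By \eqref{eq:duh},
\[
\delta^{-1}(f\ed-f\ez)=-\cI+(I+\cK)^{-1}\cK\cI .
\]
By \eqref{eq:bad}, the norms of $\cK$ and $(I+\cK)^{-1}$ are bounded by a constant with probability tending to one. By \eqref{eq:KY}, $\cK Y\to0$ in probability for each deterministic $Y\in C_T\cH$. Using finite nets, $\cK\to0$ in probability uniformly on compact subsets of $C_T\cH$. Since $\cI$ is tight, $\cK\cI\to0$ in probability, and (i) follows.
\end{proof}

\section{Proof of the auxiliary results}\label{sec:aux}

\subsection{Estimates for one Fourier mode}

We work in the complexification of $L^2_v$. For a real measurable function $w$ on $V$, let $\sS(\tau)=\sS_w(\tau)=e^{\tau(L-iw)}$. This is a contraction semigroup with adjoint $\sS_{-w}$. Set
\[
D=D(w)=\iint\min\bigl(1,|w(v)-w(v')|^2\bigr)\,d\mu(v)\,d\mu(v')\in[0,1].
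\]
In this subsection the constants depend only on $L$.

\begin{lemma}\label{lem:decay}
For every $w$ and every $\tau\ge0$,
\begin{align}
\|\sS(\tau)\|&\le Ce^{-cD\tau},\label{eq:f1}\\
\|\sS(\tau)Q\|&\le C\bigl(e^{-c\tau}+\sqrt D\,e^{-cD\tau}\bigr),\label{eq:f2}\\
\|P\sS(\tau)Q\|&\le C\sqrt D.\label{eq:f3}
\end{align}
\end{lemma}

\begin{proof}
The nonnegative operator $\mathsf G=\int_0^1e^{irw}Pe^{-irw}\,dr$ has Hilbert--Schmidt norm given by
\[
\|\mathsf G\|_{\rm HS}^2=\int_0^1\!\!\int_0^1\bigl|\av{e^{i(r-r')w}}\bigr|^2dr\,dr'=\iint\operatorname{sinc}^2\Bigl(\frac{w(v)-w(v')}2\Bigr)d\mu\,d\mu\le1-cD,
\]
where $\operatorname{sinc}x=\sin x/x$. Hence
\[
\int_0^1\|Qe^{-irw}h\|^2dr=\|h\|^2-(\mathsf Gh,h)\ge cD\|h\|^2.
\]
Duhamel's formula, together with $L=LQ$, gives
\[
\sS(r)h=e^{-irw}h+\int_0^re^{-i(r-r')w}LQ\sS(r')h\,dr'.
\]
It follows that $\int_0^1\|Qe^{-irw}h\|^2dr\le(1+\|L\|)^2\int_0^1\|Q\sS(r)h\|^2dr$. By the energy identity, the last integral is at most $(\|h\|^2-\|\sS(1)h\|^2)/(2c_0)$. Thus $\|\sS(1)\|^2\le1-cD$, which proves \eqref{eq:f1}.

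Next let $\sE(\tau)=e^{-\tau(\Lambda+iw)}$, so that $\|\sE(\tau)\|\le e^{-c_0\tau}$. The function $y(\tau)=e^{-\tau-i\tau w}$ satisfies
\[
\|Qy(\tau)\|^2=e^{-2\tau}\iint\bigl(1-\cos\tau(w(v)-w(v'))\bigr)\,d\mu\,d\mu\le e^{-2\tau}(2+\tau^2)D .
\]
Since $(\Lambda-I)P=0$,
\[
\sE(\tau)1=y(\tau)-\int_0^\tau\sE(\tau-r)(\Lambda-I)Qy(r)\,dr.
\]
Therefore $\|Q\sE(\tau)1\|\le C\sqrt D\,e^{-c\tau}$. Because $L=P-\Lambda$,
\[
\sS(\tau)h=\sE(\tau)h+\int_0^\tau\av{\sS(r)h}\,\sE(\tau-r)1\,dr .
\]
This gives $\|Q\sS(\tau)1\|\le C\sqrt D$ and $\|Q\sS(\tau)\|\le e^{-c_0\tau}+C\sqrt D$. Combining the second bound with \eqref{eq:f1} and $\|Q\sS(\tau)\|\le\|Q\sS(\tau/2)\|\,\|\sS(\tau/2)\|$, we bound $\|Q\sS(\tau)\|$ by the right side of \eqref{eq:f2}. Changing $w$ into $-w$ and taking adjoints proves \eqref{eq:f2} and \eqref{eq:f3}.
\end{proof}

Now suppose that $w\in L^2_v$ and $\av w=0$, so that $D\le2\|w\|^2$. Set
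\[
\sR=(\Lambda+iw)^{-1},\qquad\chi=\sR1,\qquad\lambda=(\sR w,w).
\]
We have $\|\sR\|\le1/c_0$, $|\lambda|\le C\|w\|^2$ and $\operatorname{Re}\lambda=(\Lambda\sR w,\sR w)\ge0$. The function $\chi$ serves as an approximate eigenvector.

\begin{lemma}\label{lem:eig}
One has $\chi=1-i\sR w$. For all $\zeta\ge0$,
\begin{equation}\label{eq:e1}
\|\sS(\tau)1-e^{-\zeta\tau}\|\le C\|w\|\bigl(\|\sS(\tau)\|+e^{-\zeta\tau}\bigr)+\bigl(|\zeta-\lambda|+C\|w\|\zeta\bigr)\int_0^\tau e^{-\zeta(\tau-r)}\|\sS(r)\|\,dr .
\end{equation}
If $\|w\|\le1$, then also
\begin{equation}\label{eq:e2}
\|\sS(\tau)1-e^{-\lambda\tau}\chi\|\le C\bigl(\|w\|e^{-c\tau}+\|w\|^2+\|w\|^4\tau\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Applying $\sR$ to $(\Lambda+iw)1=1+iw$ gives $\chi=1-i\sR w$, so $\|\chi-1\|\le C\|w\|$. In the same way $\sR^*1=1+i\sR^*w$. Hence
\[
\av\chi=1-i(w,\sR^*1)=1-\lambda,\qquad(L-iw)\chi=\av\chi-1=-\lambda .
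\]
For every complex $\zeta$ it follows that
\[
\sS(\tau)\chi-e^{-\zeta\tau}\chi=\int_0^\tau e^{-\zeta(\tau-r)}\sS(r)\bigl(\zeta-\lambda+\zeta(\chi-1)\bigr)\,dr .
\]
This proves \eqref{eq:e1}. Since $\chi-1=Q\chi-\lambda$, \eqref{eq:f2} gives
\[
\|\sS(r)(\chi-1)\|\le C\bigl(\|w\|e^{-cr}+\|w\|^2\bigr).
\]
Taking $\zeta=\lambda$ above then proves \eqref{eq:e2}.
\end{proof}

\subsection{The equation without absorption}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
For $k\in\mathbb Z^d$ set
\[
b_0=b-J,\qquad w=(\epsilon a+\epsilon^2b_0)\cdot k,\qquad\tau=t/\epsilon^2,\qquad\zeta=\epsilon^2Kk\cdot k,\qquad z=\epsilon|k| .
\]
On the mode $k$, the operators $S_\epsilon(t)$ and $S_0(t)$ act as $e^{-itJ\cdot k}\sS_w(\tau)$ and $e^{-itJ\cdot k}e^{-\zeta\tau}P$. We have $\av w=0$ and $\sqrt D\le2\|w\|\le Cz$. For fixed $k$, $\sR\to\Lambda^{-1}$ strongly as $\epsilon\to0$. Indeed $\sR$ is uniformly bounded, and $\sR\Lambda g-g=-i\sR(wg)\to0$ for bounded $g$.

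(a) By \eqref{eq:f2}, $\|\sS(\tau)Q\|\le C\tau^{-1/2}$, uniformly in $w$. By \eqref{eq:f3}, $\|P\sS(\tau)Q\|\le C\min(1,z)\le Cz^\varsigma$. Plancherel's theorem concludes.

(b) By density it suffices to treat one mode. Since $\epsilon^{-2}\lambda\to Kk\cdot k$, the right side of \eqref{eq:e1} tends to zero uniformly for $\tau\le T/\epsilon^2$. This handles $Pg$. For $Qg$, Duhamel's formula gives $\sS(\tau)h\to e^{\tau L}h$ uniformly for $\tau\le\tau_0$. This holds first when $h$ is bounded, since $w$ is multiplied by the compact set $\{e^{\tau L}h\}_{\tau\le\tau_0}$, which can be approximated by bounded functions, and then for all $h$. Equivalently, it is the Trotter--Kato theorem, as $wh\to0$ on the core of bounded functions. For $\tau\ge\tau_0$, both $\sS(\tau)Q$ and $e^{\tau L}Q$ have norm at most $C(e^{-c\tau_0}+z)$. Let $\epsilon\to0$, then $\tau_0\to\infty$.

From now on Assumption~\ref{ass:third} holds. Let $\varpi=1+|a|+|b_0|$, so that $|w|\le z\varpi$, and let $\sB=\Lambda-\Lambda\sR\Lambda$. Then
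\begin{equation}\label{eq:lambda}
\lambda=(\Lambda^{-1}w,w)-(\sB\Lambda^{-1}w,\Lambda^{-1}w).
\end{equation}
If $\varpi g\in L^2_v$, then $\sB g=i\Lambda\sR(wg)$ and $\sB^*g=-i\Lambda\sR^*(wg)$. So $|(\sB g,h)|$ is bounded both by $Cz\|\varpi g\|\,\|h\|$ and by $Cz\|g\|\,\|\varpi h\|$. The three lines theorem, applied to $\theta\mapsto(\sB\varpi^{-\theta}g,\varpi^{\bar\theta-1}h)$, gives
\begin{equation}\label{eq:B}
|(\sB g,h)|\le Cz\,\|\varpi^{1/2}g\|\,\|\varpi^{1/2}h\| .
\end{equation}
The function $w$ lies in the finite-dimensional space spanned by the components of $a$ and $b_0$. On that space $\|\varpi^{1/2}\Lambda^{-1}\cdot\|$ is a finite norm, by Assumption~\ref{ass:third}. So the last term in \eqref{eq:lambda} is at most $Cz\|w\|^2$ in modulus. Since $\|\epsilon^2b_0\cdot k\|\le C\epsilon z$, we also have
\[
|(\Lambda^{-1}w,w)-\zeta|\le C(\epsilon z\sqrt\zeta+\epsilon^2z^2),\qquad\|w\|^2\le C(\zeta+\epsilon^2z^2).
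\]
Altogether,
\begin{equation}\label{eq:res}
|\zeta-\lambda|+\|w\|\zeta\le Cz(\zeta+\epsilon^2)\qquad\text{if }z\le1 .
\end{equation}

(c) The integral in \eqref{eq:e1} is at most $\min(1/\zeta,T/\epsilon^2)$. With \eqref{eq:res}, this gives $\|\sS(\tau)1-e^{-\zeta\tau}\|\le C\min(1,z)$. By \eqref{eq:f3}, the symbol of $P(S_\epsilon-S_0)$ has norm at most $C\min(1,z)\le Cz^{\alpha+\varsigma}$.

(d) The map $(\epsilon,e)\mapsto D((a+\epsilon b_0)\cdot e)$ is continuous on $[0,1]\times\mathbb S^{d-1}$. It is positive at $\epsilon=0$, because $K>0$ implies that $a\cdot e$ is not constant. Since $\min(1,z^2x^2)\ge\min(1,z^2)\min(1,x^2)$, there is $\epsilon_0>0$ such that
\[
D(w)\ge c\min(1,z^2)\qquad\text{for all }k\text{ and all }\epsilon\le\epsilon_0.
\]
For $\epsilon>\epsilon_0$ the claims are trivial, so assume $\epsilon\le\epsilon_0$.

If $0<z\le1$, then $\zeta\ge cz^2$ and $\zeta+\epsilon^2\le Cz^2$. So \eqref{eq:f1}, \eqref{eq:e1} and \eqref{eq:res} give
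\[
\|\sS(\tau)1-e^{-\zeta\tau}\|\le C(z+z^3\tau)e^{-cz^2\tau},
\]
and \eqref{eq:f2} bounds $\sS(\tau)Q$. If $z>1$, both $\sS(\tau)$ and $e^{-\zeta\tau}$ are $O(e^{-c\tau})$. If $k=0$, the difference of the symbols is $e^{\tau L}Q$. In all cases, after decreasing $c$,
\[
\|\sS(\tau)-e^{-\zeta\tau}P\|\le C\bigl(e^{-ct/\epsilon^2}+\epsilon|k|e^{-c|k|^2t}\bigr).
\]
The right side is at most $C\epsilon/\sqrt t$, and its norm in $L^2(0,\infty;dt)$ is at most $C\epsilon$, uniformly in $k$. Plancherel's theorem gives both claims.

(e) Fix $k$. If $\varpi g\in L^2_v$, then $\epsilon^{-1}\sB g\to i(a\cdot k)g$. By \eqref{eq:B} and density, $\epsilon^{-1}(\sB g,h)\to i\av{(a\cdot k)g\bar h}$ whenever $\varpi^{1/2}g$ and $\varpi^{1/2}h$ belong to $L^2_v$. So \eqref{eq:lambda} gives
\[
\lambda=\zeta-\epsilon^3\hat\Theta(k)+o(\epsilon^3),\qquad\hat\Theta(k)=-2\av{(\tilde a\cdot k)(b\cdot k)}+i\av{(a\cdot k)(\tilde a\cdot k)^2}.
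\]
Here $\hat\Theta$ is the symbol of $\Theta$. For $g\in L^2_v$, apply \eqref{eq:e2} to $-w$. Uniformly for $t\le T$,
\begin{align*}
\av{\sS_w(\tau)g}=(g,\sS_{-w}(\tau)1)&=e^{-\lambda\tau}\bigl(\av g-i(\sR g,w)\bigr)+O(\epsilon e^{-c\tau}+\epsilon^2)\\
&=e^{-\zeta\tau}\Bigl(\av g+\epsilon t\,\hat\Theta(k)\av g-i\epsilon\av{(\tilde a\cdot k)g}\Bigr)+o(\epsilon)+O(\epsilon e^{-c\tau}).
\end{align*}
Since $e^{-ct/\epsilon^2}\to0$ in $L^2(0,T)$, this proves (e).
\end{proof}

\subsection{The maximal inequality}

We use two classical facts. First, by Sz.-Nagy's theorem, there is a strongly continuous unitary group $\widetilde U$ on a larger Hilbert space such that, for $t\ge0$ and $h\in\mathfrak H$, $U(t)h$ is the orthogonal projection of $\widetilde U(t)h$ onto $\mathfrak H$ \cite[Section I.8]{NF}. Second, the inequalities of Burkholder \cite{Bur}, Doob and Minkowski give, for Hilbert space valued martingale differences $d_n$ and $p\ge2$,
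\begin{equation}\label{eq:burk}
\Bigl\|\max_N\bigl\|\textstyle\sum_{n\le N}d_n\bigr\|\Bigr\|_{L^p(\Omega)}\le C_p\Bigl(\sum_n\|d_n\|_{L^p}^2\Bigr)^{1/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
We have $\|(U*X)(t)\|\le\|\int_0^t\widetilde U(-s)X(s)\,ds\|$, and $\widetilde U(-s)X(s)$ satisfies the same hypothesis as $X$. So we may assume $U=I$. Extend $X$ and $g$ by zero after time $T$. Let
\[
I_n=[(n-1)\delta^2,n\delta^2],\qquad\xi_n=\int_{I_n}X,\qquad g_n=\int_{I_n}g,\qquad\E_n=\E[\,\cdot\mid\cG_{n\delta^2}].
\]
By the Cauchy--Schwarz inequality, $\bar g:=(\sum g_n^2)^{1/2}\le\delta\|g\|_{L^2}$. Now
\[
\sup_t\Bigl\|\int_0^tX\Bigr\|\le\max_N\Bigl\|\sum_{n\le N}\xi_n\Bigr\|+\max_n\int_{I_n}\|X\| .
\]
The last term has $L^p$ norm at most $\psi(0)(\sum g_n^p)^{1/p}\le\psi(0)\bar g$.

For the first term, put $\psi_j=\psi(\max(j-1,0))$. The hypothesis gives $\|\E_{n-j}\xi_n\|_{L^p}\le\psi_jg_n$ for $0\le j\le n$. Write
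\[
\xi_n=\E_0\xi_n+\sum_{j=0}^{n-1}d_{n,j},\qquad d_{n,j}=\E_{n-j}\xi_n-\E_{n-j-1}\xi_n .
\]
For fixed $j$, the $(d_{n,j})_{n>j}$ are martingale differences with $\|d_{n,j}\|_{L^p}\le2\psi_jg_n$. By \eqref{eq:burk}, their contribution is at most $C_p\psi_j\bar g$. Moreover $\sum_n\|\E_0\xi_n\|_{L^p}\le\bar g\sum_n\psi_n$. It remains to sum over $j$ and to use $\sum_{j\ge0}\psi_j\le2\psi(0)+\int_0^\infty\psi$.
\end{proof}

\subsection{Verification of the assumptions on the driving process}\label{sec:verif}

We use the following invariance principle \cite[Theorem VIII.3.79]{JS}. Let $Y$ be a real, centered, square integrable, stationary and ergodic process such that
\[
\int_0^\infty\bigl\|\E[Y(u)\mid Y(r),\,r\le0]\bigr\|_{L^2}\,du<\infty.
\]
Then $\delta\int_0^{\cdot/\delta^2}Y$ converges in distribution to a Brownian motion of variance $2\int_0^\infty\E[Y(0)Y(u)]\,du$.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
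(a) Apply Birkhoff's theorem to $\|\tilde q\|_\infty$, to $\|(I-\Pi_N)\tilde q\|$ and to the Fourier coefficients of $\tilde q$. By dominated convergence, $\E\|(I-\Pi_N)\tilde q(0)\|\to0$.

(b) Let $F$ be a Lipschitz map from $E$ to a separable Hilbert space, and let $\bar F=\int F\,d\nu$. The coupling and the invariance of $\nu$ give
\begin{equation}\label{eq:coupl}
\|\E F(m_\ell(u))-\bar F\|\le C_F\,\gamma_{\rm mix}(u)(1+\|\ell\|_E).
\end{equation}
Take $F=\sigma$. The Markov property and the moment bound give $\kappa(u)\le C\gamma_{\rm mix}(u)$, for the norm $\|\cdot\|_*$ as well, and clearly $\kappa(0)<\infty$. Take $F=\|\sigma-\bar\sigma\|_\infty$. Then, for $s\le t$,
\[
\bigl|\E[(F(m(s))-\bar F)(F(m(t))-\bar F)]\bigr|\le C\gamma_{\rm mix}(t-s),
\]
which gives the variance bound. So Assumption~\ref{ass:mix} holds. The first part of Assumption~\ref{ass:inv} follows from $\|(I-\Pi_N)\tilde q\|\le CN^{-1}\|\tilde q\|_*$.

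Under the coupling,
\begin{equation}\label{eq:intcoupl}
\E\int_0^\infty\|\sigma(m_{\ell_0}(t))-\sigma(m_\ell(t))\|_\infty\,dt\le C\|\ell_0-\ell\|_E .
\end{equation}
By (a), Assumption~\ref{ass:erg} holds for $\nu$-almost every starting point $\ell$. It is unaffected by a perturbation that is integrable on $\R_+$, so it holds for $\ell_0$.

Finally, \eqref{eq:coupl} with $F=\min(\|\cdot\|_E^2,R)$ and the moment bound show that $\int\|\ell\|_E^2\,d\nu<\infty$. By \eqref{eq:coupl} again, the invariance principle applies to $Y=(\tilde q,\xi)$ for the stationary process. By \eqref{eq:intcoupl}, moving the starting point from $\ell$ to $\ell_0$ changes the expectation of a bounded Lipschitz functional of $(W^\delta,\xi)$ by at most $C\delta\|\ell_0-\ell\|_E$. Integrating with respect to $\nu(d\ell)$ proves the second part of Assumption~\ref{ass:inv}, with the stated $\Gamma$.
\end{proof}

\end{document}
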